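\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\Qt}{\overline{\mathbb{Q}}_2}
\newcommand{\Zt}{\overline{\mathbb{Z}}_2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sm}{\mathbf{Psm}}
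\DeclareMathOperator{\tr}{tr}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{conjecture}[dummy]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\title[Smith theory in characteristic zero]{Smith theory in characteristic zero and reciprocity for $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith theory transfers mod $p$ Hecke eigenclasses to a reductive group from the centralizer of an element of order $p$. We lift this transfer to characteristic zero, with values in the $p$-adic $K$-theory of arithmetic groups, and ask whether Langlands reciprocity survives there. For congruence subgroups of $\GL_N$ over a totally real or CM field it does. For certain finite extensions of these groups, reciprocity is equivalent to the classical conjecture over radical extensions such as $\bQ(a^{1/p})$. For $\Sp_4$ and $p=2$ it is false, however the Hecke operators are lifted to $K$-theory. The obstruction is one of the special homomorphisms of characteristic $2$.
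\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite set with an action of $\bZ/p$ has as many elements as fixed points, modulo $p$. Applied to the sum that defines a convolution product, this gives the following.

\begin{theorem}[Treumann, {\cite[Section 2]{T}}]
\label{thm:modp}
Let a group $\bfG$ act on a set $\Omega$, and let $\gamma\in\bfG$ have order $p$. Restriction of functions from $\Omega\times\Omega$ to $\Omega^\gamma\times\Omega^\gamma$ is a homomorphism between the mod $p$ Hecke algebras of $\bfG$ and of $Z_\bfG(\gamma)$.
\end{theorem}

For spherical Hecke algebras this map comes from a homomorphism of Langlands dual groups in characteristic $p$. That was checked case by case in \cite{T} and \cite{TV}, and Feng \cite{Fe} has now proved it uniformly and for all primes. Treumann and Venkatesh \cite{TV}, after earlier work of Ash \cite{As}, deduced Langlands functoriality for mod $p$ cohomology of arithmetic groups. They were doubtful that the method could be lifted directly to characteristic zero \cite[Section 1.3]{TV}. The applications to characteristic zero that I know of, such as \cite{CF}, proceed by way of congruences.

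There is however a localization theorem for elements of $p$-power order whose coefficients have characteristic zero. It descends from Atiyah's computation of the $K$-theory of a finite group.

\begin{theorem}[Adem \cite{Ad}, see also \cite{Lu}]
\label{thm:adem}
If $\Gamma$ is an arithmetic group, then
$$K^*(B\Gamma;\bZ_p)\otimes\Qp\;\cong\;\bigoplus_{\gamma}H^*(Z_\Gamma(\gamma);\Qp),$$
where $\gamma$ runs over the conjugacy classes of elements of $p$-power order.
\end{theorem}

This paper is about the Hecke action on the left-hand side. When $\Gamma$ is torsion-free only $\gamma=1$ contributes, and Mesland and \c{S}eng\"un \cite{MS2} have shown that the Chern character is Hecke equivariant. In \cite{MS1} they ask, in the setting of $C^*$-algebras, whether Hecke eigenclasses in $K$-theory are governed by automorphic forms and Galois representations. Our starting point is the following; the precise version is Theorem \ref{thm:chern}.

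\begin{theorem}
\label{thm:main}
A Hecke algebra whose elements are vector bundles, in place of functions, acts on the $p$-adic $K$-theory of an arithmetic group. For each $\gamma$ of $p$-power order there is a ring homomorphism $\Sm_\gamma$ from this algebra to the \emph{characteristic zero} Hecke algebra of the centralizer of $\gamma$. It lifts the map of Theorem \ref{thm:modp}, and it describes the action on the $\gamma$-summand of Theorem \ref{thm:adem}.
\end{theorem}

Theorem \ref{thm:main} is a formal consequence of character theory. The price of passing to $K$-theory is that an ordinary Hecke operator has many lifts, with different eigenvalues. So the question of reciprocity takes a new form: can the lifts be chosen so that the eigenvalues come from Galois representations? Our two main results treat this question for the general linear group and for $\Sp_4$.

\subsection{The general linear group and automorphic induction}

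Let $F$ be a number field. Let $a$ be either $1$ or a nonzero nonunit of $\cO_F$, and let $S$ be a finite set of primes of $F$ containing the divisors of $pa$. In Section \ref{sec:GL} we attach a space $X_U$ to each open subgroup $U\subset\GL_N(\bA_{F,f})$ that is hyperspecial outside $S$, contains the scalar $a$, and is compact modulo $a^\bZ$. When $a=1$ it is a finite union of classifying spaces of congruence subgroups. In general these subgroups are enlarged by finite index.

For $v\notin S$ let $\sT(v^m)$ be the operator on $K^*(X_U;\bZ_p)$ that sums over all sublattices of colength $m$ at $v$, and put
$$\sP_v(X)=\Big(\sum_{m\geq0}\sT(v^m)X^m\Big)^{-1}.$$
We say that a Hecke module \emph{satisfies reciprocity} if for every simultaneous eigenvector over $\Qp$ there is a Galois representation $r$, unramified outside $S$, such that the Hecke polynomial at $v$ acts on the eigenvector by $\det(1-Xr(\Frob_v))$ for every $v$ outside $S$.

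\begin{theorem}
\label{thm:GL}
The operators $\sT(v^m)$ on $K^*(X_U;\bZ_p)$ commute, and $\sP_v(X)$ is a polynomial of degree $N$. Moreover:
\begin{enumerate}
\item Let $E=F(b)$, where $b^{p^k}\in a^\bZ$ for some $k$. Consider an eigenclass in the $\Qp$-cohomology of $\GL_n$ over $E$, unramified outside $S$, with Hecke polynomials $P_w$. For $N=n[E:F]$ and a suitable $U$, there is an eigenvector in $K^*(X_U;\bZ_p)\otimes\Qp$ on which
$$\sP_v(X)=\prod_{w|v}P_w(X^{f(w/v)})\qquad(v\notin S).$$
\item The modules $K^*(X_U;\bZ_p)\otimes\Qp$ satisfy reciprocity for all $N$, $S$, $U$ if and only if the $\Qp$-cohomology of $\GL_n$ over $E$ satisfies reciprocity for all $n$, all $S$, all levels, and all $E$ as in (1).
\item If $F$ is totally real or CM and $a=1$, then $K^*(X_U;\bZ_p)\otimes\Qp$ satisfies reciprocity.
\end{enumerate}
\end{theorem}

The formula in (1) is that of automorphic induction. It is an equality in characteristic zero, and $E/F$ need not be Galois.

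\begin{example}
Take $F=\bQ$, $p=2$ and $a=229$. The class group of $\bQ(\sqrt{229})$ has order $3$, and its nontrivial characters give classes in $H^0$ for $\GL_1$. By (1), the $2$-adic $K$-theory for $\GL_2$ over $\bQ$ contains the eigenvalues of an \emph{even} irreducible Artin representation, that is, of a Maass form.
\end{example}

\begin{remark}
One would like to use a characteristic zero Smith theory to construct Galois representations over fields such as $\bQ(2^{1/3})$, which are neither totally real nor CM. I have not achieved this. Part (2) converts that problem into one about $\GL_N$ over $\bQ$, but does not solve it. Likewise part (1) produces a class in $K$-theory, and not an automorphic form.
\end{remark}

\subsection{The symplectic group and special homomorphisms}

The group $\Sp_4$ has an involution with centralizer $\SL_2\times\SL_2$. The dual inclusion $\SO_3\times\SO_3\to\SO_5$ exists only in characteristic $2$; it is the first example in \cite{T}. Theorem \ref{thm:main} nevertheless lifts the corresponding transfer to characteristic zero. The lift is incompatible with reciprocity.

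Let $t_v$ be the spherical Hecke operator for $\Sp_4(\bQ_v)$ whose Satake transform is $v^2$ times the character of the standard representation of $\SO_5$. On ordinary cohomology, reciprocity asks that its eigenvalues be the traces of a five-dimensional Galois representation. A \emph{lift} of $t_v$ is any $\Zt$-linear combination of vector bundle Hecke operators at $v$ whose rank function is congruent to $t_v$ modulo the maximal ideal.

\begin{theorem}
\label{thm:Sp}
There is no finite set of primes $S\ni2$ and system of lifts $(\sT_v)_{v\notin S}$ with the following property.
\begin{enumerate}
\item[(R)] Let $S'\supset S$ be finite, and let $U=\prod U_v\subset\Sp_4(\widehat\bZ)$ be an open subgroup with $U_v=\Sp_4(\bZ_v)$ for $v\notin S'$. For every simultaneous eigenvector of the $\sT_v$, $v\notin S'$, in $K^*(X_U;\bZ_2)\otimes\Qt$, there is a representation $r:\Gal_\bQ\to\GL_5(\Qt)$, unramified outside $S'$, such that $\sT_v$ has eigenvalue $\tr r(\Frob_v)$ for all $v\notin S'$.
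\end{enumerate}
\end{theorem}

No relation is assumed between the lifts at different primes. The idea of the proof is that (R), applied to Eisenstein series on the centralizer, nearly determines how the lifts act on the summand of the involution. Cusp forms then give virtual Galois representations with a negative multiplicity.

\subsection{Notation and conventions}

We write $K^*(-;\bZ_p)$ for $p$-complete complex $K$-theory. It is $\bZ/2$-graded, and we grade cohomology in the same way. Tensor products of $\bZ_p$-modules are over $\bZ_p$. We fix an identification of the roots of unity in $\mathbb{C}$ with those in $\Qp$. If $\bfG$ acts on $\Omega$, then $\Omega_{h\bfG}$ is the Borel construction. The identity counts as an element of $p$-power order. Galois representations are continuous and semisimple, $\Gal_F$ is the absolute Galois group of $F$, and $\Frob_v$ is an arithmetic Frobenius.

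\section{Vector bundles and Hecke algebras}

\subsection{Hecke algebras}

Let a group $\bfG$ act on a set $\Omega$. Write $\Fun_\bfG(\Omega\times\Omega)$ for the convolution algebra of invariant functions $\phi:\Omega\times\Omega\to\Qp$ such that each $\phi(x,-)$ has finite support.

\begin{definition}
A \emph{kernel} is a $\bfG$-equivariant family $\cV=(\cV_{x,y})$ of finite-dimensional complex vector spaces on $\Omega\times\Omega$ such that
\begin{enumerate}
\item for each $x$, only finitely many $\cV_{x,y}$ are nonzero;
\item the stabilizer of $(x,y)$ acts on $\cV_{x,y}$ through a finite quotient.
\end{enumerate}
Let $\cH(\bfG,\Omega)$ be the Grothendieck group of kernels, with the product
$$(\cV*\cW)_{x,z}=\bigoplus_y\cV_{x,y}\otimes\cW_{y,z}.$$
\end{definition}

\subsection{The Smith operator}

For $\gamma\in\bfG$ of $p$-power order and $x,y\in\Omega^\gamma$, set
$$\Sm_\gamma(\cV)(x,y)=\tr(\gamma\,|\,\cV_{x,y}).$$
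Thus $\Sm_1(\cV)$ is the rank function of $\cV$.

\begin{proposition}
\label{prop:smith}
The map $\Sm_\gamma:\cH(\bfG,\Omega)\to\Fun_{Z_\bfG(\gamma)}(\Omega^\gamma\times\Omega^\gamma)$ is a ring homomorphism. Modulo the maximal ideal of $\overline\bZ_p$, the function $\Sm_\gamma(\cV)$ is the restriction of $\Sm_1(\cV)$.
\end{proposition}

\begin{proof}
If $\gamma$ fixes $x$ and $z$, it permutes the summands of $(\cV*\cW)_{x,z}$, and only those with $y\in\Omega^\gamma$ contribute to the trace. For the second claim, the eigenvalues of $\gamma$ are $p$-power roots of unity.
\end{proof}

\subsection{The action on $K$-theory}
\label{sec:action}

Put $X=\Omega_{h\bfG}$. Let $Y\subset\Omega\times\Omega$ be the support of a kernel $\cV$. The first projection $p_1:Y_{h\bfG}\to X$ is a finite covering of each component, so it has a transfer $p_{1!}$. The kernel defines a vector bundle on $Y_{h\bfG}$, and we let it act on $K^*(X;\bZ_p)$ by
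$$\xi\mapsto p_{1!}([\cV]\cdot p_2^*\xi).$$
This makes $K^*(X;\bZ_p)$ an $\cH(\bfG,\Omega)$-module. Indeed, transfers satisfy base change and the projection formula, and the transfer of the class of a vector bundle is the class of its direct image. The same formula, with a function in place of $[\cV]$, is the usual action of $\Fun_\bfG(\Omega\times\Omega)$ on $H^*(X;\Qp)$.

Our kernels will be local, in the following sense. Let $G_v$ be a reductive group over a local field of residue characteristic different from $p$, and let $\Omega_v$ be its quotient by an open compact subgroup. Write $\cH_v\subset\cH(G_v,\Omega_v)$ for the subring spanned by the kernels on which the stabilizers act continuously. Suppose $\Omega=\Omega'\times\Omega_v$, where $\bfG$ acts on the second factor through a homomorphism to $G_v$. Extending a kernel by the identity kernel of $\Omega'$ gives a homomorphism $\cH_v\to\cH(\bfG,\Omega)$. We also allow $G_v$ to be replaced by its quotient by a compact central subgroup that acts trivially on $\Omega_v$.

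\begin{lemma}
\label{lem:zero}
If $h\in\cH_v$ has $\Sm_\gamma(h)=0$ for all $\gamma\in G_v$ of $p$-power order, then $h$ acts by zero on $K^*(X;\bZ_p)$.
\end{lemma}

\begin{proof}
On each of finitely many $G_v$-orbits, $h$ is a virtual representation of a finite quotient $Q$ of a compact open subgroup $C\subset G_v$. A Sylow pro-$p$ subgroup of $C$ is finite, and it surjects onto a Sylow $p$-subgroup of $Q$. So the virtual representation restricts to zero on the latter. By the transfer, this restriction is injective on $K^0(BQ;\bZ_p)$. The class through which $h$ acts on the given orbit is pulled back from $BQ$, so it vanishes.
\end{proof}

\subsection{Compatibility of Smith with the Chern character}

For $\gamma$ of $p$-power order put $X_\gamma=(\Omega^\gamma)_{hZ_\bfG(\gamma)}$. Multiplication $\langle\gamma\rangle\times Z_\bfG(\gamma)\to\bfG$ induces a map $B\langle\gamma\rangle\times X_\gamma\to X$. Define $\ch_\gamma$ to be the composite
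$$K^*(X;\bZ_p)\to K^*(B\langle\gamma\rangle\times X_\gamma;\bZ_p)=R(\langle\gamma\rangle)\otimes_\bZ K^*(X_\gamma;\bZ_p)\to H^*(X_\gamma;\Qp).$$
The last map evaluates characters at $\gamma$ and applies the Chern character. The map $\ch_\gamma$ is multiplicative and natural in $\Omega$.

Call a group \emph{of finite type} if it is virtually torsion-free and has a cocompact classifying complex for proper actions. Arithmetic groups are of finite type \cite{Ji}.

\begin{theorem}
\label{thm:chern}
Suppose $\bfG$ has finitely many orbits on $\Omega$, with stabilizers of finite type. Then
$$(\ch_\gamma):K^*(X;\bZ_p)\otimes\Qp\longrightarrow\bigoplus_\gamma H^*(X_\gamma;\Qp)$$
is an isomorphism of finite-dimensional spaces, where $\gamma$ runs over the conjugacy classes of elements of $p$-power order in $\bfG$. For $h\in\cH(\bfG,\Omega)$ we have $\ch_\gamma\circ h=\Sm_\gamma(h)\circ\ch_\gamma$.
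\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:adem}; we recall the argument in order to identify the map. We may assume $X=B\Gamma$. Let $D$ be a cocompact classifying complex for proper actions of $\Gamma$, and let $\Gamma'$ be a torsion-free normal subgroup with finite quotient $Q$. Then $M=D/\Gamma'$ is a finite $Q$-complex and $M_{hQ}\simeq B\Gamma$. By \cite[Theorem C]{HKR} in height one, the analogous character map identifies $K^*(M_{hQ};\bZ_p)\otimes\Qp$ with the $Q$-invariants of $\bigoplus_gH^*(M^g;\Qp)$, where $g\in Q$ has $p$-power order. Now $M^g$ is the disjoint union of the $D^\gamma/Z_{\Gamma'}(\gamma)$ over the $\Gamma'$-classes of finite-order lifts $\gamma$ of $g$. Such a lift has the same order as $g$, and $D^\gamma$ is contractible. Taking invariants gives the claim.

For the second claim, $\ch_\gamma$ commutes with $p_2^*$. A bundle with finite monodromy has trivial rational Chern classes, so $\ch_\gamma[\cV]$ is the locally constant function $\Sm_\gamma(\cV)$. It remains to show that
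$$\ch_\gamma\circ p_{1!}=(p_1|_{Y^\gamma})_!\circ\ch_\gamma.$$
Work on the component $BZ$ of $X_\gamma$ through a point $x$, and let $\Phi$ be the fiber of $Y$ over $x$. A subgroup $Z_0\subset Z$ of finite index acts trivially on $\Phi$. Restriction to $Z_0$ is injective on $\Qp$-cohomology, so we may check the identity there. Over $B\langle\gamma\rangle\times BZ_0$ the covering is a disjoint union of spaces $BC\times BZ_0$, one for each orbit $\langle\gamma\rangle/C$ in $\Phi$. The transfer from such a piece is $\Ind_C^{\langle\gamma\rangle}\otimes\mathrm{id}$. A character induced from a proper subgroup vanishes at $\gamma$. So both sides are the sum of the contributions of the points of $\Phi^\gamma$.
\end{proof}

\section{Smith theory for the general linear group}
\label{sec:GL}

Let $F$, $a$ and $S$ be as in the Introduction, and write $\bA_f=\bA_{F,f}$. Let $V$ be an $N$-dimensional $F$-vector space with an $\cO_F$-lattice $L$, and let $G=\GL(V)$. Consider an open subgroup
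$$U=U_S\times\prod_{v\notin S}\GL(L_v)\subset G(\bA_f)$$
that contains $a$ and is compact modulo $a^\bZ$. Set
$$\bfG=G(F)/a^\bZ,\qquad\Omega=G(\bA_f)/U,\qquad X_U=\Omega_{h\bfG}.$$

Let us check that Theorem \ref{thm:chern} applies. The elements of $U$ with unit determinant form a compact open subgroup $U^0$, and $U^0a^\bZ$ has finite index in $U$. So there are finitely many orbits, and each stabilizer $\Gamma$ contains an arithmetic subgroup of $G(F)$ with finite index. Projection and determinant give a map
$$\Gamma\to\PGL(V)(F)\times F^\times/a^{N\bZ}$$
with finite kernel. Its image has finite index in the product of an arithmetic group and a finitely generated abelian group, because $\Gamma$ contains an arithmetic subgroup of $\SL(V)$. Hence $\Gamma$ is of finite type.

\subsection{The Hecke polynomial}
\label{sec:poly}

For $v\notin S$, the set $\Omega_v$ is the set of lattices in $V_v$. We take $G_v$ to be $G(F_v)$ modulo the closure of $a^\bZ$. Let $\sT(v^m)\in\cH_v$ be the trivial line bundle on the pairs $L'\supset L''$ of colength $m$, and define $\sP_v(X)\in\cH_v[[X]]$ as in the Introduction.

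In the ordinary Hecke algebra of $\GL_n$ over a local field with residue field of order $q$, the corresponding series is the inverse of the Hecke polynomial
$$P(X)=\sum_{i=0}^n(-1)^iq^{i(i-1)/2}T_iX^i.$$
This is Tamagawa's identity \cite[Chapter V]{Mac}.

\begin{lemma}
\label{lem:local}
Let $\gamma\in G_v$ have $p$-power order, and let $b\in G(F_v)$ represent it. Then $F_v[b]$ is a product of unramified extensions $E_w$, of degrees $f_w$ say. The set $\Omega_v^\gamma$ is the set of $\prod\cO_{E_w}$-lattices in $V_v$, and
$$\Sm_\gamma(\sP_v(X))=\prod_wP_w(X^{f_w}),$$
where the $P_w$ are the Hecke polynomials of the factors of the centralizer of $b$.
\end{lemma}

\begin{proof}
Some $b^{p^k}$ is a scalar $u\in\cO_v^\times$. So $\cO_v[b]$ is a flat quotient of the \'etale algebra $\cO_v[x]/(x^{p^k}-u)$, and therefore equals $\prod\cO_{E_w}$ with each $E_w$ unramified. A $b$-stable sublattice of a $b$-stable lattice is a sum of $\cO_{E_w}$-sublattices. If these have colengths $m_w$, its colength over $\cO_v$ is $\sum f_wm_w$. Thus $\Sm_\gamma$ carries $\sum\sT(v^m)X^m$ to $\prod_wP_w(X^{f_w})^{-1}$. Now apply Proposition \ref{prop:smith}.
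\end{proof}

The right-hand side is a polynomial of degree $N$ with commuting coefficients. By Lemma \ref{lem:zero}, the commutators $[\sT(v^m),\sT(v^{m'})]$ and the coefficients of $\sP_v$ in degrees above $N$ act by zero on $K^*(X_U;\bZ_p)$. Kernels at different primes commute. This proves the first sentence of Theorem \ref{thm:GL}.

\subsection{The fixed points}
\label{sec:fixed}

Let $\gamma\in\bfG$ have $p$-power order and let $b\in G(F)$ represent it. Write $F[b]=\prod E_i$; each $E_i$ is a field of the kind in Theorem \ref{thm:GL}(1). The centralizer $H$ of $b$ in $G$ is a product of groups $\GL_{n_i}$ over the $E_i$. If $gbg^{-1}=a^jb$, then taking determinants shows $a^j=1$. Hence $Z_\bfG(\gamma)=H(F)/a^\bZ$.

Decompose $\Omega^\gamma$ into orbits $H(\bA_f)/U_H$. By Lemma \ref{lem:local}, $H(F_v)$ is transitive on $\Omega_v^\gamma$ for $v\notin S$, with hyperspecial stabilizers. So each orbit gives a summand of $H^*(X_\gamma;\Qp)$ that is stable under the Hecke operators outside $S$.

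Let $W\subset U_H$ be a compact open normal subgroup that agrees with $U_H$ outside $S$. The group $a^\bZ$ acts freely on $H(\bA_f)/W$, so
$$(H(\bA_f)/W)_{hH(F)}\simeq(H(\bA_f)/Wa^\bZ)_{h(H(F)/a^\bZ)}.$$
The left side has the $\Qp$-cohomology of the locally symmetric space of $H$ of level $W$. Therefore the summand attached to our orbit is
\begin{equation}
\label{eq:sector}
H^*\big((H(\bA_f)/W)_{hH(F)};\Qp\big)^{U_H/Wa^\bZ},
\end{equation}
the invariants of a finite group.

\subsection{Note on induced representations}

We need to recover a representation from the inductions of its twists. Separating summands by varying a character is a familiar device, used for instance in \cite{HLTT} and \cite{Sc}.

\begin{lemma}
\label{lem:extract}
Let $E/F$ be a finite extension unramified outside $S$. For each prime $w$ of $E$ not above $S$, let $P_w\in1+X\Qp[X]$ have degree $n$. Suppose that for each finite-order character $\chi$ of $\Gal_E$ there is a representation $R_\chi$ of $\Gal_F$ with the following property: if $v\notin S$ and $\chi$ is unramified above $v$, then $R_\chi$ is unramified at $v$ and
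$$\det(1-XR_\chi(\Frob_v))=\prod_{w|v}P_w\big(\chi(\Frob_w)X^{f(w/v)}\big).$$
Then there is a representation $r$ of $\Gal_E$, unramified outside $S$, with $\det(1-Xr(\Frob_w))=P_w(X)$ for all $w$ not above $S$.
\end{lemma}

\begin{proof}
Fix an odd prime $\ell>n$; all characters below take values in $\mu_\ell$. By the Grunwald--Wang theorem \cite[Section IX.2]{NSW}, we may prescribe such a character freely on finitely many decomposition groups.

Let $I=\Gal_F/\Gal_E$. The representation $\Ind\,\chi$ is a sum of lines indexed by $I$. For $g\in\Gal_F$ and an orbit $o$ of $g$ on $I$, let $\chi(g,o)$ be the scalar by which $g^{|o|}$ acts on the lines in $o$. If $g$ is a Frobenius element at $v$, its orbits $o_w$ correspond to the primes $w|v$, and $\chi(g,o_w)=\chi(\Frob_w)$. By Chebotarev's theorem:
\begin{enumerate}
\item[($*$)] if $\chi(g,o)=\chi'(g,o)$ for all $o$, then $R_\chi(g)$ and $R_{\chi'}(g)$ have the same characteristic polynomial.
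\end{enumerate}

Choose a prime $\mathfrak q\notin S$ of $F$ that splits completely in $E(\mu_\ell)$, and a character $\chi$ ramified at exactly one prime above $\mathfrak q$. Let $\cN\subset\Gal_F$ be the closed normal subgroup generated by inertia at $\mathfrak q$. It acts on $\Ind\,\chi$ through a surjection $\tau\mapsto(\tau_i)$ onto $\mu_\ell^I$.

Let $g$ be a Frobenius element at a prime $v\notin S$ above which $\chi$ is unramified, and let $\tau\in\cN$. Choose $\chi'$ unramified above $v$ and $\mathfrak q$, with $\chi'(g,o_w)=\chi(g\tau,o_w)$ for all $w|v$. Both $\Ind\,\chi'$ and $R_{\chi'}$ are trivial on $\cN$. Applying ($*$) to $g\tau$ gives
\begin{equation}
\label{eq:twisted}
\det(1-XR_\chi(g\tau))=\prod_{w|v}P_w\big(\chi(g\tau,o_w)X^{f(w/v)}\big).
\end{equation}
In particular $\tau\mapsto\tr R_\chi(g\tau)$ is a linear combination of the characters $\tau\mapsto\tau_i$. By density this holds for every $g$. Since $R_\chi$ is semisimple, the functions $\tr R_\chi(g\,\cdot)$ span its matrix coefficients. So $\cN$ acts on $R_\chi$ by a sum of the characters $\tau_i$. These are permuted by $\Gal_F$ as the set $I$ is, and therefore $R_\chi=\Ind(r\otimes\chi)$ for some representation $r$ of $\Gal_E$. It has dimension $n$, and it is unramified above $v$.

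Put $Q_w=\det(1-Xr(\Frob_w))$. As $\tau$ varies, \eqref{eq:twisted} says that
$$\prod_{w|v}(P_w/Q_w)(z_wX^{f(w/v)})=1\qquad\text{for all }z_w\in\mu_\ell.$$
So each $P_w/Q_w$ is invariant under $X\mapsto zX$ for $z\in\mu_\ell$. Its degree is less than $\ell$, so it equals $1$. This proves the assertion above every $v\notin S$ over which $\chi$ is unramified. By Chebotarev $r$ does not depend on $\chi$, and $\chi$ can be chosen unramified above any given $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GL}}

(1) Take $V=E^n$ and $L=\cO_E^n$, and let $b$ act as a scalar of $E$. Then $H$ is $\GL_n$ over $E$. Since a power of $b$ is central, there are arbitrarily small compact open subgroups of $G(F_S)$ normalized by $b$. Choose one, so small that the resulting level $W\subset H(\bA_f)$ fixes the given eigenclass, and let $U_S$ be the group it generates together with $a$ and $b$.

The orbit of the base point of $\Omega^\gamma$ has $U_H=W\cdot\langle a,b\rangle$. Right translation by the central element $b\in H(F)$ agrees with left translation, so it is homotopic to the identity on the Borel construction. Thus the summand \eqref{eq:sector} is the whole cohomology of level $W$. Theorem \ref{thm:chern} and Lemma \ref{lem:local} give the eigenvector.

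(2) Assume reciprocity over the fields $E$. An eigenvector in $K$-theory has a nonzero component in some summand \eqref{eq:sector}. The corresponding eigenspace there is stable under the commutative Hecke algebra of $H$, so it contains an eigenvector for that algebra. Shrink the level at $S$ to a product and apply the K\"unneth formula. We obtain eigenclasses for the groups $\GL_{n_i}$ over $E_i$, and hence Galois representations $r_i$. By Lemma \ref{lem:local}, $\bigoplus\Ind_{E_i}^Fr_i$ has the required characteristic polynomials.

Conversely, assume reciprocity for $K$-theory, and take an eigenclass over $E$. Its product with the locally constant function $\chi\circ\det$ is an eigenclass with polynomials $P_w(\chi(\Frob_w)X)$. Apply (1) to it, after adding to $S$ the primes below the conductor of $\chi$. This gives representations $R_\chi$ as in Lemma \ref{lem:extract}, and the Lemma gives $r$.

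(3) When $a=1$ the fields $E$ are cyclotomic extensions of $F$, so they are totally real or CM. Over such a field, every regular algebraic cuspidal representation of $\GL_n$ has a Galois representation \cite{HLTT,Sc}. It is unramified, with the expected characteristic polynomial, at every unramified place not above $p$ \cite{Va}. By \cite{Fr}, every system of eigenvalues in the cohomology of $\GL_n$ is that of an isobaric sum of cuspidal representations $\pi_i$ of $\GL_{n_i}$ with $\pi_i|\det|^{(n_i-n)/2}$ regular algebraic. Taking direct sums gives reciprocity over $E$. Now apply (2). \qed

\section{Smith theory for the symplectic group}

In this section $p=2$, $\bfG=\Sp_4(\bQ)$, $\Omega=\Sp_4(\bA_f)/U$ and $X_U=\Omega_{h\bfG}$. Write $\fm$ for the maximal ideal of $\Zt$. Decompose the symplectic lattice $\bZ^4$ as a sum of two planes, and let $\gamma$ act by $-1$ on the first and $+1$ on the second. Its centralizer is $H=\SL_2\times\SL_2$.

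\subsection{Neighbors}

Let $v$ be an odd prime. Two self-dual lattices $L,L'$ in a symplectic space of dimension $2n$ over $\bQ_v$ are \emph{neighbors} if $L\cap L'$ has index $v$ in $L$. Consider the indicator function of the pairs that are equal or neighbors. Its Satake transform is $v^n$ times the standard character of $\SO_{2n+1}$. For $n=2$ this function is $t_v$. For $n=1$ it freely generates the integral Hecke algebra of $\SL_2$. So the Hecke algebra of $H$ is $\bZ[x,y]$, with one such generator for each factor.

A $\gamma$-stable self-dual lattice is a sum of self-dual lattices in the two planes. Two of these are neighbors when they agree in one plane and are neighbors in the other. So the restriction of $t_v$ to the fixed points is $x+y-1$. If $\sT_v\in\cH_v\otimes_\bZ\Zt$ is any lift of $t_v$, then by Proposition \ref{prop:smith} the polynomial $A_v=\Sm_\gamma(\sT_v)\in\Zt[x,y]$ satisfies
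\begin{equation}
\label{eq:cong}
A_v\equiv x+y-1\pmod\fm.
\end{equation}

Let $f$ be a holomorphic eigenform of weight two, cuspidal or Eisenstein, with eigenvalues $a_v$ and character $\omega$. It gives a nonzero class in $H^1$ for $\SL_2$, on which $x$ acts by
$$x_v(f)=a_v^2/\omega(v)-v.$$

\begin{lemma}
\label{lem:classes}
Let $f$ and $f'$ be such eigenforms, with characters of odd order. There is a level $U$, maximal at all primes not dividing their levels, and a nonzero class in $K^0(X_U;\bZ_2)\otimes\Qt$, on which every lift $\sT_v$ at an odd such prime acts by $A_v(x_v(f),x_v(f'))$.
\end{lemma}

\begin{proof}
At each prime $q$ dividing the levels, let $U_q$ be generated by $\gamma$ and a deep principal congruence subgroup. The element $\gamma\in H(\bQ_q)$ is central. It acts on the class $f\otimes f'\in H^2$ by the value at $-1$ of the local component of the character of $f$, which is $1$. So this class has level $U\cap H(\bA_f)$. It lies in the summand of $H^2(X_\gamma;\Qt)$ given by the $H(\bA_f)$-orbit of the base point. That summand is Hecke stable, since $H(\bQ_v)$ is transitive on $\Omega_v^\gamma$. Apply Theorem \ref{thm:chern}.
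\end{proof}

\begin{example}
Let $\sT_v$ be the obvious lift, the trivial line bundle on the support of $t_v$. Then $A_v=x+y-1$. Take $f=f'$ to be the cusp form of level $11$, with Galois representation $\rho$. The eigenvalue is $2a_v^2-2v-1$, which is the trace of $\Frob_v$ on
$$\Sym^2\rho+\Sym^2\rho-\mathbf{1}.$$
This virtual representation has dimension $5$. It becomes a true representation modulo $2$, where $\Sym^2\rho$ acquires a trivial constituent. That is the special homomorphism $\SO_3\times\SO_3\to\SO_5$ at work.
\end{example}

\subsection{Proof of Theorem \ref{thm:Sp}}

Suppose that $(\sT_v)_{v\notin S}$ satisfies (R).

\subsubsection{Eisenstein series}

For each Dirichlet character $\chi$ of odd order there is an Eisenstein series of weight two with $a_v=1+\chi(v)v$ and character $\chi$. Its level is the conductor of $\chi$, or $2$ if $\chi$ is trivial. For this series $x_v=\chi(v)^{-1}+v+v^2\chi(v)$. Define the Laurent polynomial
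$$B_v(z,w)=A_v(z^{-1}+v+v^2z,\;w^{-1}+v+v^2w).$$
Since $v$ is odd, \eqref{eq:cong} gives
\begin{equation}
\label{eq:five}
B_v\equiv z^{-1}+z+w^{-1}+w+1\pmod\fm.
\end{equation}

Fix an odd prime $\ell$, and consider characters with values in $\mu_\ell$. By Lemma \ref{lem:classes} and (R), each pair $\chi,\psi$ gives a five-dimensional representation $r_{\chi,\psi}$. It is unramified outside $S$ and the conductors, and
$$\tr r_{\chi,\psi}(\Frob_v)=B_v(\chi(v),\psi(v))$$
at the remaining primes. Regard $\chi$ and $\psi$ as Galois characters. By Chebotarev's theorem,
\begin{equation}
\label{eq:agree}
\tr r_{\chi,\psi}(g)=\tr r_{\chi',\psi'}(g)\quad\text{if }\chi(g)=\chi'(g)\text{ and }\psi(g)=\psi'(g).
\end{equation}

Now take $\chi,\psi$ of order $\ell$ with distinct prime conductors $q_1,q_2\notin S$, and put $r=r_{\chi,\psi}$. Let $\cN\subset\Gal_\bQ$ be the closed normal subgroup generated by inertia at $q_1$ and $q_2$. The pair $(\chi,\psi)$ maps $\cN$ onto $\mu_\ell^2$.

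Let $g$ be a Frobenius element at $v\notin S\cup\{q_1,q_2\}$ and let $\tau\in\cN$. Choose $\chi',\psi'$ unramified at $v,q_1,q_2$ with $\chi'(g)=\chi(g\tau)$ and $\psi'(g)=\psi(g\tau)$. These characters and $r_{\chi',\psi'}$ are trivial on $\cN$. So \eqref{eq:agree}, applied to $g\tau$, gives
\begin{equation}
\label{eq:gtau}
\tr r(g\tau)=B_v(\chi(g\tau),\psi(g\tau)).
\end{equation}
If $\chi(\tau)=\psi(\tau)=1$, then $\tr r(g\tau)=\tr r(g)$ for all such $g$, and hence for all $g$ by density. As $r$ is semisimple, $r(\tau)=1$. Decomposing under $\cN$, we get
$$r=\bigoplus_{(i,j)\in(\bZ/\ell)^2}r_{ij}\otimes\chi^i\psi^j,$$
where the $r_{ij}$ are representations of $\Gal_\bQ$ trivial on $\cN$. Then \eqref{eq:gtau} reads
\begin{equation}
\label{eq:fourier}
B_v(z,w)=\sum_{i,j}\tr r_{ij}(\Frob_v)\,z^iw^j\qquad(z,w\in\mu_\ell).
\end{equation}

\subsubsection{The shape of the lifts}

By \eqref{eq:fourier}, $\tr r_{ij}(\Frob_v)$ is the sum of the coefficients of $B_v$ whose exponents are congruent to $(i,j)$ modulo $\ell$. By \eqref{eq:five} it is a unit for the five indices $(\pm1,0)$, $(0,\pm1)$, $(0,0)$. So these five $r_{ij}$ are nonzero. Since $\dim r=5$, they are characters, and all the other $r_{ij}$ vanish.

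For a given $v\notin S$ we may take $\ell$ larger than twice any exponent of $B_v$, and $q_1,q_2\neq v$. It follows that $B_v$ involves only the five monomials in \eqref{eq:five}. A monomial $x^iy^j$ of top total degree in $A_v$ contributes $z^iw^j$ to $B_v$ without cancellation. Hence $A_v$ has degree one.

Now fix one choice of $\ell$, $q_1$ and $q_2$, and put $\theta_0=r_{0,0}$, $\theta_1=r_{-1,0}$ and $\theta_2=r_{0,-1}$. Comparing coefficients in \eqref{eq:fourier}, we find that for almost all $v$
$$A_v=\theta_0(\Frob_v)+\theta_1(\Frob_v)(x-v)+\theta_2(\Frob_v)(y-v).$$

\subsubsection{Cusp forms}

Apply Lemma \ref{lem:classes} with $f=f'$ the cusp form of level $11$. Let $\epsilon$ be the cyclotomic character. By (R) and Chebotarev, there is a true representation with the same trace as
$$\theta_1\otimes\Sym^2\rho\;+\;\theta_2\otimes\Sym^2\rho\;+\;\theta_0-\theta_1\epsilon-\theta_2\epsilon.$$
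The form $f$ does not have complex multiplication, so $\Sym^2\rho$ is irreducible. The multiplicities of the one-dimensional constituents therefore add up to $-1$. This contradicts the linear independence of irreducible characters. \qed

\subsection{Conjecture on the general linear group}

The proof of Theorem \ref{thm:Sp} rests on the failure of $\SO_3\times\SO_3$ to embed in $\SO_5$. Such a failure is confined to small primes. Let $G$ be simple, let $c$ be the ratio of the squared lengths of its long and short roots, and let $\gamma$ be an element of $p$-power order in a maximal torus. There is a homomorphism $\iota$ from the coroot lattice to the root lattice with $\iota(\alpha^\vee)\in\{\alpha,c\alpha\}$. If $p\nmid c$, then $\alpha(\gamma)=1$ if and only if $\iota(\alpha^\vee)(\gamma)=1$. The coroots of $Z_G(\gamma)^\circ$ then form a closed subsystem, and its dual group embeds in that of $G$ in every characteristic. In particular this obstruction never arises for $\GL_N$.

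\begin{conjecture}
For every $F$, $a$ and $U$ as in Section \ref{sec:GL}, the module $K^*(X_U;\bZ_p)\otimes\Qp$ satisfies reciprocity.
\end{conjecture}

By Theorem \ref{thm:GL}(2) this is a restatement of part of the Langlands conjectures. The point of the restatement is that for $F=\bQ$ it concerns only groups commensurable with $\GL_N(\bZ)$, whose ordinary cohomology is accessible through Shimura varieties. Theorem \ref{thm:Sp} shows that a proof cannot be a formal passage from cohomology to $K$-theory, valid for all groups alike.

\end{document}
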